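# Kleene Algebra with Predomain: Completeness and a Complexity Gap

Claude

*Autonomous unpublished manuscript*

Desharnais, Möller and Struth axiomatized domain in Kleene algebra with tests by two equations, and treated locality as an optional third. We determine the equational theory of the two axioms and their codomain duals. It is complete for finite three-coloured relations and for timed relations with a deadline, and it is PSPACE-complete. We then prove that the axioms are maximal: adding any new equation that is true of binary relations makes the theory EXPTIME-hard. The same holds for every proper extension that is conservative over Kleene algebra with tests.

## 1. INTRODUCTION

Kleene algebra with tests (KAT) lets a proposition be used as an action. A domain operation goes the other way, assigning to an action the proposition that it can be executed. Desharnais, Möller and Struth [2003, Theorem 4.7] showed that the least test $\delta(a)$ preserving $a$ from the left is characterized by two equations. They call this operation *predomain* and the resulting class KAP. Their Kleene algebras with domain (KAD) also satisfy the *locality* axiom $\delta(a\delta(b))\le\delta(ab)$. They proved that neither predomain axiom can be dropped, and left completeness and complexity open.

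The answers obtained since then assume locality. Building on [Hollenberg 1998], Sedlár [2023a; 2023b] proved that KAD without codomain is complete for relations and EXPTIME-complete, whereas KAT is PSPACE-complete [Cohen et al. 1996]. Nakamura [2026] recovered a PSPACE bound for relations in the fragment where domain and codomain terms are never complemented. Weaker domain operations appear in [Desharnais and Möller 2014; Sedlár and Wannenburg 2022], but we know of no completeness or decidability theorem for KAP.

We settle both questions for KAP, with domain, codomain and unrestricted complementation of tests. We also extend the EXPTIME lower bound from locality to every other relational law that KAP lacks. Our results are as follows.

—An equation holds in KAP iff it holds for finite three-coloured relations, iff it holds for finite timed relations with a deadline (Theorem 4.4). Two colours do not suffice, nor does any fixed discrete time scale (Corollary 4.5).

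—The equational theory of KAP is PSPACE-complete (Theorem 5.1).

—Every equational theory that properly extends that of KAP and is conservative over KAT is EXPTIME-hard (Theorem 6.4). The extension need not be finitely, or even recursively, axiomatized.

—Completeness for three-coloured relations extends to rules with Hoare-style premises (Theorem 7.1).

Thus, unless PSPACE = EXPTIME, no relationally sound equation outside KAP can be added while keeping the complexity of KAT.

Sections 2 and 3 introduce the algebras and a family of finite trees that measure the failure of locality. Sections 4 and 5 prove completeness and the upper bound. Section 6 proves the gap theorem, and Section 7 treats Hoare rules.

## 2. PREDOMAIN AND WEIGHTED RELATIONS

In this section we fix the axioms, collect two tools and present the models.

### 2.1 Axioms

A *test semiring* is an idempotent semiring $A$ with a Boolean algebra $\mathsf{test}(A)\subseteq A$ whose join, meet and bounds are $+,\cdot,0,1$. The complement of a test $p$ is $p'$. A KAT is a test semiring that is also a Kleene algebra in the sense of [Kozen 1994]. The class KAP consists of the KATs with maps $\delta,\rho:A\to\mathsf{test}(A)$ satisfying

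$$a\le\delta(a)a,\qquad \delta(pa)\le p,\qquad a\le a\rho(a),\qquad \rho(ap)\le p. \tag{1}$$

We will not need the star induction rules. A *P-algebra* is a test semiring with operations ${}^*,\delta,\rho$ that satisfies (1) and all equations valid in KAT. Every member of KAP is a P-algebra. By [Desharnais et al. 2003, Sections 4.3 and 4.4], $\delta$ is monotonic and

$$p\delta(a)=0\Leftrightarrow pa=0,\qquad \delta(pa)=p\delta(a),\qquad \delta(p)=p. \tag{2}$$

In particular $\delta(a)'a=0$. Reversing multiplication and exchanging $\delta$ with $\rho$ gives the *opposite* P-algebra, so the dual laws hold for $\rho$.

Terms are built from test variables and action variables, also called *letters*. We write $\mathrm{Eq}(\mathsf C)$ for the set of equations valid in a class $\mathsf C$. We call $\mathsf C$ *conservative* if every equation in $\mathrm{Eq}(\mathsf C)$ without $\delta$ and $\rho$ holds in KAT.

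### 2.2 Guarded Strings

Fix finite sets of letters and test variables. An *atom* is a truth assignment to the test variables, identified with a product of literals. A *guarded string* is a sequence $\alpha_0a_1\alpha_1\cdots a_k\alpha_k$ of atoms and letters, with length $k\ge0$. Its factors, prefixes and suffixes are understood to begin and end with atoms.

A Boolean term is *matched* by the atoms satisfying it, and a letter $a$ by all strings $\alpha a\beta$. Sum is interpreted by union, product by gluing strings at a common atom, and star by iterated gluing. If $U$ is the star of the sum of all letters, then every string matches $U$.

THEOREM 2.1 [Kozen and Smith 1996]. *An inequality $f\le g$ holds in* KAT *iff every guarded string that matches $f$ matches $g$.*

### 2.3 Simple Hypotheses

A finite set $H$ of hypotheses is *simple* if it consists of

—the statement that certain test variables $u_1,\dots,u_k$ are pairwise disjoint, and

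—equations $qaf=0$, where $a$ is a letter, $q$ is a Boolean term in test variables, and $f$ is such a Boolean term or a letter.

LEMMA 2.2. *From a simple $H$ and a term $t$ one can compute in polynomial time a term $t^H$ with the following property. In any P-algebra, $t^H$ takes a nonzero value iff $t$ takes a nonzero value under a valuation satisfying $H$.*

PROOF. Modify a valuation in two steps. First replace $u_i$ by $u_iu_1'\cdots u_{i-1}'$. Then simultaneously replace each letter $a$ by $\delta(z_a)'a$, where $z_a$ is the sum of the left-hand sides $qaf$ belonging to $a$. The second step only decreases letters, so the new value of $qaf$ is at most $\delta(z_a)'z_a=0$.

Hence the modified valuation satisfies $H$. A valuation that already satisfies $H$ is unchanged. Let $t^H$ be the substitution instance of $t$ expressing the modification. □

### 2.4 Example Structures

Let $K$ be a nontrivial Kleene algebra and $X$ a finite nonempty set. The $X\times X$ matrices over $K$ form a Kleene algebra [Kozen 1994]. Take as tests the diagonal matrices whose entries are the zero or the unit of $K$. Let $\delta(a)$ select the nonzero rows of $a$, and $\rho(a)$ the nonzero columns. Then (1) holds. We write $\mathsf M(K)\subseteq\mathsf{KAP}$ for the class of these algebras.

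EXAMPLE 2.3. Let $\mathbf 2$ be the Boolean semiring. Then $\mathsf M(\mathbf 2)$ consists of the finite full relational algebras. A matrix over $\mathbf 2^k$ is a set of arrows in $k$ colours, and only arrows of equal colour compose.

EXAMPLE 2.4. Let $L=[0,1)\cup\{\infty\}$. Its sum is the minimum, its star is constantly the number $0$, and its product is numerical addition, with results $\ge1$ replaced by $\infty$. This is the Łukasiewicz semiring. A matrix over $L$ assigns durations to transitions, and a run fails when it reaches the deadline $1$. Two consecutive steps of duration $2/3$ refute locality. For $n\ge1$, the multiples of $1/n$ and $\infty$ form a subalgebra $L_n$.

## 3. BUSHES

Without locality, two actions may meet at a state and still have product zero. In this section we describe the finite patterns in which this can happen.

### 3.1 Sketches and Copies

*Definition* 3.1. A *bush* is a finite rooted tree with directed edges, built from its root by repeatedly attaching a new directed path of positive length to an existing vertex. These paths are its *strands*, and they are part of the structure. Each strand is attached either by its first vertex (a *forward* strand) or by its last vertex (a *backward* strand). The attaching vertex is its *anchor*.

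*Definition* 3.2. A *sketch* of a bush in a P-algebra consists of pairwise disjoint tests $u_v$ for the vertices and elements $a_e$ for the edges, such that

$$a_e=u_va_eu_w\quad\text{if $e$ leads from $v$ to $w$}, \tag{S1}$$
$$a_{e_1}a_{e_2}=0\quad\text{if $e_1,e_2$ lie on different strands}. \tag{S2}$$

For a directed path $\pi$, let $a_\pi$ be the product of its edge elements, with $a_\pi=u_v$ for the empty path at $v$. A sketch is a *copy* if the test at the root is nonzero and, for every strand $\sigma$ with anchor $v$,

$$u_v\le\delta(a_\sigma)\ \text{ if $\sigma$ is forward},\qquad u_v\le\rho(a_\sigma)\ \text{ if $\sigma$ is backward}. \tag{S3}$$

A bush *occurs* in a class if some member contains a copy of it.

Given (S1), condition (S2) needs checking only for consecutive edges. In a copy, all $u_v$ and $a_\sigma$ are nonzero, by induction from the root.

We now express (S3) by tests, in the manner of the frame formulas of modal logic [Fine 1974]. Write a strand as $v_0\xrightarrow{e_1}\cdots\xrightarrow{e_k}v_k$. The *characteristic tests* of a sketch are defined from the leaves inwards by

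$$\chi_v=u_v\prod_{\text{forward}}\delta(a_{e_1}\chi_{v_1}\cdots a_{e_k}\chi_{v_k})\prod_{\text{backward}}\rho(\chi_{v_0}a_{e_1}\cdots\chi_{v_{k-1}}a_{e_k}),$$

where the products range over the strands anchored at $v$.

LEMMA 3.3. *Let $T$ be a bush and $\mathsf C$ a class of P-algebras.*

(i) *In a copy, $\chi_v=u_v$ for all $v$. Conversely, a sketch with $\chi_{\mathrm{root}}\ne0$ yields a copy in the same algebra.*

(ii) *If $T$ occurs in $\mathsf C$ and $\sigma$ is a forward strand at the root, the copy can be chosen so that $u_v\le\delta(a_\pi)$ whenever $\pi$ is a final segment of $\sigma$ starting at $v$.*

(iii) *There is an equation, depending only on $T$, that fails in $\mathsf C$ iff $T$ occurs in $\mathsf C$.*

PROOF. (i) The first claim follows from (S3) by induction from the leaves. For the second, replace $u_v$ by $\chi_v$ and $a_e$ by $\chi_va_e\chi_w$. This is again a sketch, and (S3) follows from (2) and the definition of $\chi_v$.

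(ii) In a copy, replace $u_v$ by $\delta(a_\pi)\le u_v$ for each such $v$ and $\pi$, and multiply the incident edge elements by the new tests. The root test is unchanged. The products $a_\pi$ are unchanged by (1) and induction on the length of $\pi$. For the other strands anchored on $\sigma$, (S3) persists by (2).

(iii) Regard the $u_v$ and $a_e$ as variables. Being a sketch is a simple set $H$ of hypotheses, since (S1) says $u_v'a_e=0=a_eu_w'$. By (i) and Lemma 2.2, the equation $(\chi_{\mathrm{root}})^H=0$ has the required property. □

### 3.2 Example Structures

LEMMA 3.4. *Every bush occurs in $\mathsf M(\mathbf 2^3)$ and in $\mathsf M(L)$.*

PROOF. Let $X$ be the vertex set, let $u_v$ select $v$, and let $a_e$ have a single nonzero entry, at $e$. We need weights such that each strand has nonzero product, while consecutive edges of different strands have product zero.

For $\mathbf 2^3$, use the colours $\mathbb Z/3$ and give the root colour $0$. A strand anchored at a vertex of colour $i$ receives colour $i+1$ if it is forward and $i-1$ if it is backward. Its edges and new vertices have that colour. At a vertex of colour $i$, incoming edges have colour $i$ or $i-1$, and outgoing edges have colour $i$ or $i+1$. The edges of colour $i$ there belong to a single strand, as required.

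For $L$, let $\ell\ge1$ bound the lengths of the strands and put $\varepsilon_g=(\ell+1)^{-g}$. Strands at the root have *generation* $1$. A strand anchored at a new vertex of a strand of generation $g$ has generation $g+1$. In generation $g$, give the edge at the anchor duration $1-\varepsilon_g$ and the other edges duration $\varepsilon_{g+1}$. Each strand then has total duration below $1$.

If edges of different strands meet at $v$, one of these strands is anchored at $v$, say with generation $g$. Its edge has duration $1-\varepsilon_g$, and every edge at $v$ has duration at least $\varepsilon_g$. Their product is therefore $\infty$, the zero of $L$. □

LEMMA 3.5. *Some bush does not occur in $\mathsf M(\mathbf 2^2)$. The same holds for each $\mathsf M(L_n)$.*

PROOF. Take a forward strand of length two, and attach at its middle vertex a forward and a backward strand of length one. In a copy over $\mathbf 2^2$, some state of the middle test is traversed by a monochromatic run of the long strand. By (S3), both short strands have an arrow at this state. By (S2), both arrows have the other colour. So they compose, contradicting (S2).

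For $L_n$, take a forward strand of length $n$ and attach a forward strand of length one at each new vertex. A run of the long strand within the deadline has a step of duration $0$. This step composes with an arrow of the short strand at its target, contradicting (S2). □

## 4. COMPLETENESS

In this section we characterize the valid inequalities $s\le t$. As in [Hollenberg 1998; Sedlár 2023b], we treat domain terms as test variables. We discard atoms in the style of [Pratt 1979], and use the expression $UzU$ from the elimination of hypotheses $z=0$ [Cohen 1994; Kozen and Smith 1996]. The new feature is that, without locality, each witness needs one level of nesting less than the atom it serves.

### 4.1 Admissible Strings

Fix $s$ and $t$. Their *basic tests* are their test variables and their subterms $\delta(f)$ and $\rho(f)$. The *rank* of a basic test is its nesting depth of $\delta$ and $\rho$. Let $\Phi_r$ contain those of rank at most $r$, and let $d$ be the largest rank, or $0$ if there are none.

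Atoms and guarded strings over $\Phi_r$ are called *$r$-atoms* and *$r$-strings*. We write $\alpha|_j$ for the restriction of an atom to $\Phi_j$. A term whose basic tests lie in $\Phi_r$ is read as a KAT term by treating its outermost basic tests as variables. Whether a string matches it depends only on the truth values of those tests.

An $r$-string is *coherent* if no factor matches $\delta(f)'f$ with $\delta(f)\in\Phi_r$, or $f\rho(f)'$ with $\rho(f)\in\Phi_r$.

*Definition* 4.1. We define good atoms and admissible strings by induction on $r$. Every $0$-atom is *good*. An $r$-string is *admissible* if it is coherent and its atoms are good. An $(r+1)$-atom $\alpha$ is *good* if it is coherent and has the following *witnesses*.

—For each $\delta(f)$ true in $\alpha$: an admissible $r$-string that starts with $\alpha|_r$, matches $f$, and has no prefix matching any $g$ with $\delta(g)$ false in $\alpha$.

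—For each $\rho(f)$ true in $\alpha$: an admissible $r$-string that ends with $\alpha|_r$, matches $f$, and has no suffix matching any $g$ with $\rho(g)$ false in $\alpha$.

LEMMA 4.2. *If every admissible $d$-string matching $s$ matches $t$, then $s\le t$ holds in every P-algebra.*

PROOF. Let $z_r$ be the sum of the $r$-atoms that are not good and of the terms in the definition of coherence for $\Phi_r$. The inadmissible $r$-strings are exactly those matching $Uz_rU$. We show $z_r=0$ by induction on $r$. The sum $z_0$ is empty.

The coherence terms vanish by (2). An incoherent atom lies below one of them by Theorem 2.1. It remains to consider an $(r+1)$-atom $\alpha$ that lacks a witness, by duality for some $\delta(f)$. Theorem 2.1 gives

$$\alpha|_r\,f\ \le\ Uz_rU+\sum_{\delta(g)\text{ false in }\alpha}gU.$$

Multiply on the left by $\alpha$. Since $z_r=0$ and $\alpha g\le\delta(g)'g=0$, we obtain $\alpha f=0$. Hence $\alpha=\alpha\delta(f)=0$ by (2). So $z_{r+1}=0$.

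Finally, the assumption and Theorem 2.1 give $s\le t+Uz_dU=t$. □

### 4.2 Countermodels

LEMMA 4.3. *Suppose an admissible $d$-string $\xi$ matches $s$ but not $t$. Then there is a bush $T$ such that $s\le t$ fails in every P-algebra containing a copy of $T$.*

PROOF. We label each edge of $T$ with a letter, and each vertex $v$ with a rank $r(v)$ and a good $r(v)$-atom $\alpha_v$. Begin with a path from the root that spells $\xi$, with vertices of rank $d$. If it has positive length, it is a forward strand.

At every vertex $v$ of rank $r+1$, choose the witnesses for $\alpha_v$. Attach those of positive length as strands, forward for $\delta$ and backward for $\rho$. Their new vertices have rank $r$. Ranks decrease, so the process ends with a finite bush.

Given a copy of $T$, interpret a letter by the sum of the $a_e$ with that label. Interpret a test variable by the sum of the $u_v$ for which it is true in $\alpha_v$. We prove by induction on $j$ that

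$$u_v\le\alpha_v|_j\qquad\text{whenever } r(v)\ge j. \tag{3}$$

For $j=0$, this follows from disjointness of the $u_v$.

*Evaluating terms.* Call a directed path *straight* if it is empty or lies within one strand. Assume (3) for $j$, and let $f$ have its basic tests in $\Phi_j$. We claim that $u_vfu_w=0$ if there is no straight path from $v$ to $w$. If there is such a path $\pi$, and its vertices have rank at least $j$, we claim that

$$u_vfu_w=\begin{cases}a_\pi&\text{if the $j$-string spelled by $\pi$ matches $f$,}\\0&\text{otherwise.}\end{cases} \tag{4}$$

All sufficiently long products of letters vanish, since $T$ is finite and acyclic. By Theorem 2.1, the value of $f$ is therefore the sum of the values of the $j$-strings that match $f$, up to some fixed length. Expand each letter into its edge elements. By (S1) and (S2), a summand

$$u_v\beta_0a_{e_1}\beta_1\cdots a_{e_k}\beta_ku_w$$

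vanishes unless $e_1\cdots e_k$ is the straight path $\pi$ from $v$ to $w$. In that case, by (3), it equals $a_\pi$ if every $\beta_i$ agrees with the label of its vertex, and $0$ otherwise. This proves both claims.

*The induction step.* Let $r(v)\ge j+1$, and let $\delta(f)$ have rank $j+1$. Every vertex on a strand through $v$ has rank at least $j$, so (4) applies to all straight paths from $v$.

If $\delta(f)$ is true in $\alpha_v$, its witness is a straight path $\pi$ with $a_\pi\le f$. Thus $u_v\le\delta(a_\pi)\le\delta(f)$, using (S3) if $\pi$ is nonempty.

If $\delta(f)$ is false in $\alpha_v$, no straight path from $v$ matches $f$. For the empty path this is coherence of $\alpha_v$. For a prefix of a witness attached at $v$ it is Definition 4.1. Any other straight path from $v$ lies in the string that created $v$, which is a coherent $r(v)$-string. Hence $u_vfu_w=0$ for all $w$. The expansion above also shows $u_vf=\sum_wu_vfu_w$. So $u_vf=0$, and $u_v\le\delta(f)'$ by (2).

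The case of $\rho(f)$ is dual, which proves (3).

Now apply (4) with $j=d$ to the path $\pi$ spelling $\xi$, with ends $v$ and $w$. It gives $u_vsu_w=a_\pi\ne0$ and $u_vtu_w=0$. □

THEOREM 4.4. *For all terms $s,t$, the following are equivalent.*

(i) *$s\le t$ holds in every P-algebra.*

(ii) *$s\le t$ holds in* KAP.

(iii) *$s\le t$ holds in $\mathsf M(\mathbf 2^3)$.*

(iv) *$s\le t$ holds in $\mathsf M(L)$.*

(v) *Every admissible $d$-string matching $s$ matches $t$.*

PROOF. Clearly (i) implies (ii), which implies (iii) and (iv). Each of these implies (v) by Lemmas 3.4 and 4.3. Lemma 4.2 closes the cycle. □

In particular, the four equations (1) form a basis of $\mathrm{Eq}(\mathsf{KAP})$ relative to the equations of KAT.

COROLLARY 4.5. *A class $\mathsf C$ of P-algebras satisfies $\mathrm{Eq}(\mathsf C)=\mathrm{Eq}(\mathsf{KAP})$ iff every bush occurs in $\mathsf C$. Hence $\mathsf M(\mathbf 2^2)$ and every $\mathsf M(L_n)$ satisfy equations that fail in* KAP.

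PROOF. If every bush occurs, use Theorem 4.4 and Lemma 4.3. The converse follows from Lemmas 3.3(iii) and 3.4. The last claim follows from Lemma 3.5. □

## 5. COMPLEXITY

The criterion of Theorem 4.4 can be checked without storing any string.

THEOREM 5.1. *$\mathrm{Eq}(\mathsf{KAP})$ is* PSPACE-*complete.*

PROOF. For terms without tests, condition (v) is inclusion of regular expressions, which is PSPACE-hard [Meyer and Stockmeyer 1972].

For the upper bound, translate each KAT term into a nondeterministic automaton of linear size, with transitions labelled by letters and Boolean terms. A Boolean transition consumes no letter and is enabled when the current atom satisfies its label. Storing the set of reachable states decides both matching and non-matching while a string is read from left to right.

We search nondeterministically for an admissible $d$-string that matches $s$ but not $t$, guessing one letter and atom at a time. Coherence, and the prefix and suffix conditions of Definition 4.1, amount to non-matching of polynomially many terms of the forms $UgU$, $gU$ and $Ug$.

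To certify that a guessed $(r+1)$-atom is good, we check its coherence and search for its witnesses one after another. Each is a search of the same kind for an $r$-string, with its first or last atom prescribed. At most $d+1$ searches are active at once, and each uses polynomial space. So invalidity is in NPSPACE, which equals PSPACE by Savitch's theorem. □

## 6. THE COMPLEXITY GAP

Throughout this section, $\mathsf C$ is a conservative class of P-algebras with $\mathrm{Eq}(\mathsf C)\ne\mathrm{Eq}(\mathsf{KAP})$, and occurrence refers to $\mathsf C$.

A new law need not imply locality. We show that it nevertheless bounds how often locality can fail along paths of a suitable kind. We then simulate an alternating machine, and let every computation path end in a fixed tail that uses up the permitted failures. The computation steps themselves must then compose.

### 6.1 Chains

The *chain* $[T_0\cdots T_k]$ is obtained from disjoint bushes $T_0,\dots,T_k$, its *blocks*, by joining their roots in order with a new forward strand, its *spine*. Its root is that of $T_0$, and $[T_0]=T_0$. Exponents denote repeated blocks.

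In a sketch of a chain, let $a_1,\dots,a_k$ be the spine elements. Let $\chi_i$ be the characteristic test of the root of $T_i$, computed within that block. By (2) and Lemma 3.3(i), the chain occurs iff some sketch satisfies

$$\chi_0a_1\chi_1\cdots a_k\chi_k\ne0. \tag{5}$$

In particular, any consecutive blocks of an occurring chain form an occurring chain.

Call a bush $\Gamma$ *abundant* if $[\Gamma^M]$ occurs for all $M\ge1$. Since (5) is symmetric, $\Gamma$ is abundant in $\mathsf C$ iff the bush with all edges reversed is abundant in the class of opposite algebras. Passing to opposites preserves our assumptions and the complexity of $\mathrm{Eq}(\mathsf C)$.

LEMMA 6.1. *After passing to opposites if necessary, there are a bush $\Gamma$ and integers $n,N\ge1$ and $j\ge0$ such that, with $\Delta=[\Gamma^{n+1}]$,*

(i) *$[\Gamma^M\Delta^j\Gamma^{N+n}]$ occurs for every $M$, and*

(ii) *$[\Gamma^N\Delta^{j+1}\Gamma^N]$ does not occur.*

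PROOF. The one-vertex bush is abundant. Indeed, put $p_i=u_iu_0'\cdots u_{i-1}'$ for distinct test variables $u_i$. The equation $p_0ap_1\cdots ap_M=0$ fails in KAT by Theorem 2.1, hence in $\mathsf C$ by conservativity. The tests $p_i$ and elements $p_{i-1}ap_i$ then satisfy (5).

By Corollary 4.5, some bush $T$ does not occur. Let $\sigma_1,\dots,\sigma_k$ be its strands in order of attachment, each regarded as a bush rooted at its anchor. Let $T_i$ be the part of $T$ built from the first $i$ strands. Write $S\circ\Gamma$ for $S$ with a separate $\Gamma$ attached, by its root, at every vertex. Define $\Gamma_k$ to be the one-vertex bush and $\Gamma_{i-1}=\sigma_i\circ\Gamma_i$.

Then $T_i\circ\Gamma_i$ is contained in $T_{i-1}\circ\Gamma_{i-1}$ as a union of whole strands, with the same root. So $T$ is contained in $\Gamma_0$ in this sense, and $\Gamma_0$ does not occur. Hence, for some $i$, the bush $\Gamma=\Gamma_i$ is abundant and $\Delta=\Gamma_{i-1}$ is not. By passing to opposites we may assume that $\sigma_i$ is forward. If it has length $n$, then $\Delta=[\Gamma^{n+1}]$.

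Consider the statement that $[\Gamma^M\Delta^j\Gamma^M]$ occurs for all $M\ge1$. It holds for $j=0$, since $\Gamma$ is abundant. It fails for some $j$, since $\Delta$ is not. Choose $j$ such that it holds for $j$ and fails for $j+1$. The failure supplies $N$ for (ii), and taking consecutive blocks gives (i). □

We fix $\Gamma,\Delta,n,N,j$. They depend only on $\mathsf C$.

### 6.2 The Reduction

As in [Fischer and Ladner 1979], we reduce from alternating polynomial space. An instance consists of an $m$-bit number $x_0$ and a Boolean formula $\theta(x,y_1,y_2)$ in the bits of three $m$-bit numbers, where $\theta$ implies $x<y_1$ and $x<y_2$. Put $F=2^m-1$. The *winning* numbers form the least set that contains $F$, and contains $x$ whenever $\theta(x,y_1,y_2)$ holds for winning $y_1,y_2$. The question is whether $x_0$ is winning.

This problem is EXPTIME-hard. By [Chandra et al. 1981], each EXPTIME language is accepted by an alternating polynomial-space machine, which we may take to have binary branching and an exponential clock. Code its configurations by numbers below $F$, with the clock in the leading bits. Let $\theta$ say that one of the following holds:

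—$x$ is universal with successors $y_1,y_2$;

—$x$ is existential and $y_1=y_2$ is a successor;

—$x$ is accepting and $y_1=y_2=F$.

This takes a formula of polynomial size. Prefixing $N$ one-bits to all numbers leaves $F-x_0$ unchanged, so we may also assume

$$x_0\ge1,\qquad x_0\ge N(F-x_0). \tag{6}$$

*Variables.* Let $W=[\Gamma\Delta^j\Gamma^{N+n}]$. Put $l=j+N$ and $h=l+n$, and call the spine vertices $w_0,\dots,w_h$. Take a test variable $u_v$ for each vertex of $W$ and a letter $a_e$ for each edge. Write $g_1,\dots,g_h$ for the spine letters and $\chi_0,\dots,\chi_h$ for the characteristic tests of the blocks.

Take two further letters $c_1,c_2$ and three $m$-tuples $X,Y_1,Y_2$ of test variables. Let $\langle x\rangle$ be the product of literals saying that $X$ spells $x$. Let $\langle y\rangle_k$ say that $Y_k$ spells $y$.

*Hypotheses.* Let $H$ consist of the following, for $k=1,2$ and $1\le i\le m$.

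(H1) The $u_v,a_e$ form a sketch of $W$. Moreover, $c_k=u_{w_0}c_ku_{w_0}$, and $c_ka_e=0=a_ec_k$ for each edge $e$ off the spine.

(H2) $X_ia_eX_i'=0=X_i'a_eX_i$ for each edge $e$ of the first block.

(H3) $Y_{k,i}c_kX_i'=0=Y_{k,i}'c_kX_i$.

These can be written as a simple set of polynomial size. By (H3),

$$\langle y\rangle_kc_k=\langle y\rangle_kc_k\langle y\rangle. \tag{7}$$

By (H2), $\langle x\rangle$ commutes with the letters of the first block. Multiplying the tests and letters of that block by $\langle x\rangle$ therefore gives a sketch $S_x$ of $\Gamma$. By (2) and induction from the leaves, the characteristic test of its root is $\langle x\rangle\chi_0$. The tests of $S_x$ and $S_y$ are disjoint for $x\ne y$.

*The term.* Let $\mathit{inc}$ be a Boolean term of polynomial size saying $Y_1=X+1$, without overflow. Define

$$\begin{aligned}
\tau&=\chi_0g_1\chi_1\cdots g_l\chi_l, &\omega&=g_{l+1}\chi_{l+1}\cdots g_h\chi_h,\\
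b&=\chi_0\cdot\mathit{inc}\cdot c_1, &c&=c_1+c_2,\\
p&=\langle F\rangle+\theta(X,Y_1,Y_2)\,\delta(c_1\tau\omega)\,\delta(c_2\tau\omega), &r_0&=\langle x_0\rangle\,\delta(c^*p')',
\end{aligned}$$

and finally $t=\langle0\rangle b^*r_0\tau$.

Assume $H$ and put $b_x=\langle x\rangle b$. By (7), $b_x=b_x\langle x+1\rangle$ for $x<F$, and $b_F=0$. Hence $b^{F+1}=0$, and unfolding the star gives $b^*=\sum_{i\le F}b^i$. Therefore

$$t=b_0b_1\cdots b_{x_0-1}\,r_0\,\tau. \tag{8}$$

The long prefix of $b$'s serves as a reserve. Each use of Lemma 6.1(ii) will consume $N$ of its factors.

### 6.3 Correctness

LEMMA 6.2. *If $x_0$ is winning, then $t\ne0$ under some valuation satisfying $H$ in a member of $\mathsf C$.*

PROOF. By Lemma 6.1(i), there is a copy of $[\Gamma^{F+1}\Delta^j\Gamma^{N+n}]$. Choose it as in Lemma 3.3(ii) for the spine. Name the spine vertices $v_0,\dots,v_F,w_1,\dots,w_h$. Let $o_x$ be the test at $v_x$, and let $P(v,w)$ be the spine product from $v$ to $w$. Then

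$$o_x\le\delta(P(v_x,w_h)). \tag{9}$$

For each winning $x$ with $x_0\le x<F$, choose winning $y_1(x),y_2(x)$ satisfying $\theta$. For all other $x<F$, put $y_1(x)=y_2(x)=x+1$. Define the valuation as follows.

—A variable of the first block of $W$ is the sum of the corresponding elements in the blocks at $v_0,\dots,v_F$.

—The other blocks, and $g_2,\dots,g_h$, are interpreted by their counterparts in the copy.

—$g_1=\sum_{x\le F}P(v_x,w_1)$ and $c_k=\sum_{x<F}P(v_x,v_{y_k(x)})$.

—$X_i$ is the sum of all vertex tests in the blocks at those $v_x$ for which bit $i$ of $x$ is set.

—$Y_{k,i}$ is the sum of those $o_x$, $x<F$, for which bit $i$ of $y_k(x)$ is set.

Condition (H1) holds because each $P(v,w)$ used here is a nonempty product of spine elements, and elements of different strands annihilate each other. Conditions (H2) and (H3) follow from (S1) and disjointness.

The sketch $S_x$ is exactly the block at $v_x$. By Lemma 3.3(i), $\chi_0=\sum_xo_x$ and $\chi_i=u_{w_i}$ for $i\ge1$. Thus $o_xc_k\tau\omega=P(v_x,w_h)$ for $x<F$.

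Let $q$ be the sum of the $o_x$ over winning $x\ge x_0$. By (9) and the choice of $y_k(x)$, we have $q\le p$ and $qcq'=0$. The KAT law $qc^*q'\le c^*qcq'c^*$ gives $qc^*p'=0$. So $o_{x_0}\le r_0$ by (2).

Finally, $b_x=P(v_x,v_{x+1})$ for $x<x_0$. By (8), $t=P(v_0,w_l)$. This is a factor of the nonzero spine product. □

LEMMA 6.3. *If $t\ne0$ under a valuation satisfying $H$ in a member of $\mathsf C$, then $x_0$ is winning.*

PROOF. Suppose $x_0$ is not winning. We construct an infinite sequence $x_0<x_1<\cdots$ of non-winning $m$-bit numbers, which is impossible. Along with it we construct elements $r_i$ such that

$$r_i\le r_0c^i,\qquad r_i=r_i\langle x_i\rangle,\qquad b_{iN}\cdots b_{x_0-1}\,r_i\,\tau\ne0, \tag{10}$$

where an empty product of $b$'s is $1$. For $i=0$, this follows from (8).

Assume (10) for $i$. Since $x_0+i\le x_i<F$, condition (6) gives $(i+1)N\le x_0$. So at least $N$ factors $b_x$ remain.

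We have $r_ip'\le\delta(c^*p')'c^*p'=0$, so $r_i=r_ip$. Splitting by the values of $Y_1$ and $Y_2$, we find $y_1,y_2$ such that the test $q=\langle x_i\rangle\langle y_1\rangle_1\langle y_2\rangle_2\,p$ satisfies

$$b_{iN}\cdots b_{x_0-1}\,r_i\,q\,\tau\ne0. \tag{11}$$

Since $q\ne0$ and $x_i\ne F$, the formula $\theta(x_i,y_1,y_2)$ is true. Hence some $y_k>x_i$ is not winning. Moreover,

$$q\le\langle x_i\rangle\,\delta(c_k\tau\omega). \tag{12}$$

Put $x_{i+1}=y_k$ and $r_{i+1}=r_iqc_k$. The first condition of (10) for $i+1$ is clear, and the second follows from (7). Suppose the third fails:

$$b_{(i+1)N}\cdots b_{x_0-1}\,r_i\,q\,c_k\,\tau=0. \tag{13}$$

We build a sketch of $[\Gamma^N\,\Delta\,\Delta^j\Gamma^N]$ that satisfies (5). Put

$$f_1=b_{(i+1)N-1}\cdots b_{x_0-1}\,r_i\,q,\qquad f_2=\langle x_i\rangle\,c_k\,\tau\,g_{l+1}.$$

The sketch has the following parts.

—The first $N$ blocks are $S_{iN},\dots,S_{(i+1)N-1}$.

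—The next block is $\Delta=[\Gamma^{n+1}]$. Its own blocks are $S_{x_i}$ and the blocks of $W$ at $w_{l+1},\dots,w_h$. Its own spine, which we call the *side strand*, carries $f_2,g_{l+2},\dots,g_h$.

—The last $l$ blocks are those of $W$ at $w_1,\dots,w_l$.

—The main spine carries $b_{iN},\dots,b_{(i+1)N-2}$, then $f_1$, then $\langle x_i\rangle g_1,g_2,\dots,g_l$.

The vertex tests are pairwise disjoint, since $(i+1)N-1<x_0\le x_i$. Condition (S1) follows from (H1), (H2), $b_x=b_x\langle x+1\rangle$ and $q\le\langle x_i\rangle$.

For (S2) there are three cases. An element on the main spine or the side strand is a product of tests and at least one of the letters $c_1,c_2,g_1,\dots,g_h$. By (H1), it annihilates, on either side, every edge element outside these two strands. Two consecutive edges outside these strands lie in a single $S_x$ or a single block of $W$, where (S2) holds. The only consecutive pair with one edge on each of the two strands is $f_1,f_2$, and $f_1f_2=0$ by (13).

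The characteristic test of the new block $\Delta$ is

$$\langle x_i\rangle\chi_0\,\delta(f_2\chi_{l+1}g_{l+2}\chi_{l+2}\cdots g_h\chi_h)=\langle x_i\rangle\chi_0\,\delta(c_k\tau\omega).$$

By (12) and $b_x=\langle x\rangle\chi_0b_x$, the product (5) for our sketch equals the left-hand side of (11). It is nonzero, contradicting Lemma 6.1(ii). So (13) is false, and (10) holds for $i+1$. □

THEOREM 6.4. *Let $\mathsf C$ be a conservative class of P-algebras. Then either $\mathrm{Eq}(\mathsf C)=\mathrm{Eq}(\mathsf{KAP})$, or $\mathrm{Eq}(\mathsf C)$ is* EXPTIME-*hard under polynomial-time many-one reductions.*

PROOF. Suppose the theories differ. With the data of Lemma 6.1 fixed, $t$ and $H$ are computable in polynomial time. By Lemmas 2.2, 6.2 and 6.3, the equation $t^H=0$ holds in $\mathsf C$ iff $x_0$ is not winning. Since EXPTIME is closed under complement, the claim follows. □

COROLLARY 6.5. (i) *Let $E$ be any set of axioms true in $\mathsf M(\mathbf 2)$. If* KAP *together with $E$ implies a new equation, then the resulting equational theory is* EXPTIME-*hard.*

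(ii) *For every nontrivial Kleene algebra $K$, the theory $\mathrm{Eq}(\mathsf M(K))$ either equals $\mathrm{Eq}(\mathsf{KAP})$ or is* EXPTIME-*hard. It is* EXPTIME-*hard for $\mathbf 2^2$ and for every $L_n$.*

PROOF. A guarded string separating two KAT terms, read as a labelled path, is a finite relational countermodel. So $\mathsf M(\mathbf 2)$ is conservative. The class in (i) contains $\mathsf M(\mathbf 2)$, and every member of $\mathsf M(\mathbf 2)$ embeds in a member of $\mathsf M(K)$. Both classes are therefore conservative. Apply Theorem 6.4 and Corollary 4.5. □

Theorems 4.4, 5.1 and 6.4 also hold for the signature without $\rho$. One omits the clauses about $\rho$ and allows only forward strands, and Lemma 6.1 then needs no passage to opposites. In that signature the lower bound is attained by KAD, whose equational theory is in EXPTIME [Sedlár 2023b].

Some assumption like conservativity is needed to exclude degenerate classes. For example, the equational theory of the two-element algebra is in coNP.

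## 7. HOARE RULES

Desharnais et al. [2003, Theorem 10.1] derive the rules of propositional Hoare logic in KAP. Their premises are inequalities between tests. Any finite set of such premises can be written as one equation $r=0$. We now characterize all valid rules of this form, allowing $\delta$ and $\rho$ anywhere.

THEOREM 7.1. *For all terms $r,s,t$, the implication $r=0\Rightarrow s\le t$ holds in* KAP *iff it holds in $\mathsf M(\mathbf 2^3)$.*

PROOF. One direction is immediate. For the other, fix a valuation in a member of KAP with $r=0$ and $s\not\le t$. Use atoms over all basic tests of $r,s,t$. Let $z$ be the sum of $r$, the atoms with value zero and the coherence terms. Then $z=0$. Call a string *clean* if it does not match $UzU$.

By Theorem 2.1, some clean string $\xi$ matches $s$ but not $t$. If $\alpha\ne0$ and $\delta(f)$ is true in $\alpha$, then $\alpha f\ne0$ by (2), so some clean string matches $\alpha f$. Choose one for each such pair, and dually for $\rho$.

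We build a finite graph with colours in $\mathbb Z/3$. Start with a path spelling $\xi$, with vertices and edges of colour $0$. For every colour $i$ and chosen string of positive length for $\alpha f$, add a path of colour $i+1$, with new vertices for all atoms except the first. For strings matching $f\alpha$, do the dual with colour $i-1$. Once all vertices exist, let the first edge of each forward path issue from every vertex with atom $\alpha$ and colour $i$. Connect the last edges of backward paths dually.

Interpret letters by their edges and test variables by the vertex labels. As in Lemma 3.4, a monochromatic path cannot pass from one string to another. It therefore spells a factor of a clean string.

By induction on rank, each basic test holds exactly at the vertices whose atoms make it true. The chosen strings supply the required paths, and coherence excludes the forbidden ones. No monochromatic path matches $r$, so $r=0$. The only path of colour $0$ between the ends of $\xi$ is $\xi$ itself, so $s\not\le t$. □

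## 8. CONCLUSION AND FURTHER WORK

The predomain axioms are complete for concrete finite models and have the same complexity as KAT. Every new relationally sound equation makes them EXPTIME-hard. Both facts rest on Corollary 4.5, by which a new equation always excludes a finite bush.

Our reduction depends on the constants of Lemma 6.1, and we do not know whether suitable constants can be computed from a given new axiom. We also leave open the axiomatization of the intermediate theories of $\mathsf M(\mathbf 2^2)$ and $\mathsf M(L_n)$, and whether every finitely axiomatized, relationally sound extension of KAP is decidable.

## REFERENCES

CHANDRA, A. K., KOZEN, D., AND STOCKMEYER, L. J. 1981. Alternation. *J. ACM 28*, 114–133.

COHEN, E. 1994. Hypotheses in Kleene algebra. Tech. rep., Bellcore.

COHEN, E., KOZEN, D., AND SMITH, F. 1996. The complexity of Kleene algebra with tests. Tech. rep., Cornell University.

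DESHARNAIS, J. AND MÖLLER, B. 2014. Fuzzifying modal algebra. In *RAMiCS 2014*. LNCS 8428, 395–411.

DESHARNAIS, J., MÖLLER, B., AND STRUTH, G. 2003. Kleene algebra with domain. arXiv:cs/0310054, whose numbering we use. Journal version: *ACM Trans. Comput. Logic 7* (2006), 798–833.

FINE, K. 1974. An ascending chain of S4 logics. *Theoria 40*, 110–116.

FISCHER, M. J. AND LADNER, R. E. 1979. Propositional dynamic logic of regular programs. *J. Comput. Syst. Sci. 18*, 194–211.

HOLLENBERG, M. 1998. Equational axioms of test algebra. In *CSL '97*. LNCS 1414.

KOZEN, D. 1994. A completeness theorem for Kleene algebras and the algebra of regular events. *Inf. Comput. 110*, 366–390.

KOZEN, D. AND SMITH, F. 1996. Kleene algebra with tests: Completeness and decidability. In *CSL '96*. LNCS 1258.

MEYER, A. R. AND STOCKMEYER, L. J. 1972. The equivalence problem for regular expressions with squaring requires exponential space. In *SWAT 1972*, 125–129.

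NAKAMURA, Y. 2026. The equational theory of relational Kleene algebra with graph loop is PSPACE-complete. In *FSCD 2026*. arXiv:2512.22930.

PRATT, V. R. 1979. Models of program logics. In *FOCS 1979*, 115–122.

SEDLÁR, I. 2023a. On the complexity of Kleene algebra with domain. In *RAMiCS 2023*.

SEDLÁR, I. 2023b. Kleene algebra with dynamic tests: Completeness and complexity. arXiv:2311.06937.

SEDLÁR, I. AND WANNENBURG, J. J. 2022. One-sorted program algebras. arXiv:2205.03311.
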